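\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fm}{\mathfrak{m}}

\newtheorem{mainthm}{Theorem}
\renewcommand*{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{eg}[theorem]{Example}
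\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Reflexive modules on rational singularities]{Deformation classes of reflexive modules on rational surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Maximal Cohen--Macaulay modules, rational surface singularities, deformation graph, Hilbert scheme of points}


\begin{abstract}
We prove that two reflexive modules on a rational surface singularity are connected by a chain of deformations if and only if they have the same rank and determinant. For quotient singularities this was conjectured by Gustavsen and Ile.
\end{abstract}
\maketitle

This article determines which reflexive modules on a rational surface singularity can be joined by flat families of reflexive modules, the singularity being kept fixed. We show that the rank and the determinant are the only invariants.

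Reflexive modules on a normal surface singularity, or equivalently maximal Cohen--Macaulay modules, have long been studied through vector bundles on a resolution. Artin and Verdier classified them on rational double points in this way, and Esnault and Wunram extended the method to other rational singularities (\cite{AV85, E85, W88}). Over $\mathbb{C}$ there are finitely many indecomposable ones exactly when the singularity is a quotient singularity (\cite{A86, E85}). Much less is known about how these modules fit together in families. Ishii constructed their versal deformation spaces and described the closure relations of the strata for rational double points (\cite{I00}). Gustavsen and Ile treated the cones over rational normal curves (\cite{GI04}). They later attached to every quotient surface singularity $X$ and every rank $r$ a graph $\mathbf{G}^{\mathrm{def}}(X, r)$, whose vertices are the reflexive modules of rank $r$ and whose arrows record which module deforms to which. They conjectured that the number of its connected components is the order of the class group of $X$ (\cite{GI11}). They deduced this for rational double points from Ishii's work, and proved it for other quotient singularities under an additional cancellation hypothesis.

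On a rational double point $\Spec R$, every reflexive module $M$ of rank $r$ deforms directly to $R^{\oplus (r-1)} \oplus \det M$. This fails on every other rational singularity, because there are then distinct rigid modules with the same rank and determinant. To connect such modules one has to specialize as well as generalize, without raising the rank and without losing reflexivity in the limit. Our main result is that this can always be done. It holds in every characteristic and does not require a classification of the modules.

\begin{mainthm}[Theorem \ref{main}]
Let $R$ be a rational surface singularity over an algebraically closed field. Two reflexive $R$-modules are deformation equivalent if and only if they have the same rank and the same determinant. In that case they are joined by a chain of families over open subsets of $\mathbb{A}^1$.
\end{mainthm}

The conjecture is a special case.

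\begin{mainthm}[Theorem \ref{graph}]
Let $X$ be a complex quotient surface singularity and let $r \geq 1$. The determinant induces a bijection from the set of connected components of $\mathbf{G}^{\mathrm{def}}(X, r)$ to $\Cl(X)$.
\end{mainthm}

There is also a consequence for Hilbert schemes of points. Zheng used deformations of reflexive modules to free modules to show that these schemes are irreducible on surfaces with rational double points, and he showed that they can be reducible on the cone over a twisted cubic (\cite{Z17}). They are always connected (\cite{F68}), but this says nothing about an open subset such as the Gorenstein locus. We obtain connectedness of that locus in a stable sense.

\begin{mainthm}[Theorem \ref{hilbert}]
Let $S$ be an irreducible normal quasi-projective surface with rational singularities, and let $Z \subset S$ be a finite Gorenstein subscheme. After finitely many reduced points are added to $Z$, it can be connected to a reduced subscheme within the Gorenstein locus of the Hilbert scheme of $S$.
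\end{mainthm}

The proof of the main theorem takes place on the minimal resolution. As in Ishii's work, we use all the vector bundles without higher cohomology that push forward to a given module, and not only the full sheaf of Artin--Verdier and Esnault. Two such bundles with the same determinant lie in a common family. The determinant can be changed by an elementary transformation along an exceptional curve, provided that the bundle is sufficiently unbalanced on that curve. The new step is to produce this imbalance, one unit at a time, by applying Serre's construction at a point of the curve, and to show that the direct image remains reflexive.

Section 1 fixes the notation and sets up the correspondence between modules and bundles. Section 2 describes three ways of changing a bundle, and Section 3 combines them to prove the main theorem. Section 4 contains the applications to the deformation graph and to Hilbert schemes. Section 5 shows by examples that chains of families cannot be replaced by single families.

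\section{Preliminaries and motivation}

We work over an algebraically closed field $k$ of arbitrary characteristic. Products are taken over $k$. A point of a parameter curve is a $k$-point, and \emph{almost all} means all but finitely many.

\subsection{Definitions and background}

Let $(R, \fm)$ be the henselization, or the completion, of the local ring of a normal surface at a rational singular point. Put $X = \Spec R$ and $U = X \setminus \{\fm\}$. Let $\pi\colon Y \to X$ be the minimal resolution, with exceptional curve $E = E_1 \cup \dots \cup E_n$. We identify $U$ with $Y \setminus E$. Write $b_i = -E_i^2 \geq 2$, and let $\omega = \cO_Y(K)$ be the canonical bundle of $Y$. We use the following standard facts (\cite{A66, L69}).

\begin{itemize}
\item[(R1)] Each $E_i$ is a projective line, $K \cdot E_i = b_i - 2$, and the intersection matrix is negative definite. Every nonzero effective cycle $Z$ supported on $E$ satisfies
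\[
Z \cdot (Z + K) = -2\chi(\cO_Z) \leq -2.
\]
\item[(R2)] The degrees on the curves $E_i$ give an isomorphism $\Pic Y \cong \mathbb{Z}^n$. The group $\Cl(R) = \Pic U$ is the quotient of $\Pic Y$ by the classes of the $E_i$, and it is finite.
\item[(R3)] We have $H^1(\cO_Y) = 0$. For a coherent sheaf $\cF$ on $Y$, the space $H^1(\cF)$ is finite dimensional and $H^2(\cF) = 0$. In particular $H^1$ is right exact, and it vanishes on globally generated sheaves.
\end{itemize}

Every closed point of $Y$ lies on $E$, so an open condition that holds along $E$ holds on $Y$. The \emph{determinant} of a reflexive module $M$ of rank $r$ is $\det M = (\wedge^r M)^{**}$, which we also regard as an element of $\Cl(R)$.

\begin{defn}
Let $T$ be a smooth connected affine curve. A \emph{family of reflexive modules} over $T$ is a coherent sheaf $\cM$ on $X \times T$, flat over $T$, whose fibers $\cM_t$ are reflexive $R$-modules. Two modules are \emph{deformation equivalent}, written $M \sim N$, if there is a finite sequence of modules beginning with $M$ and ending with $N$ in which any two consecutive terms are fibers of a common family.
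\end{defn}

\begin{lemma}\label{detconstant}
The rank and the determinant are constant in a family of reflexive modules.
\begin{proof}
By flatness, $\cM$ is locally free on an open subset $V \subset U \times T$ which contains every $U \times \{t\}$. The rank is constant because $V$ is irreducible. The line bundle $\det(\cM|_V)$ extends to the regular scheme $Y \times T$. The degree of the extension on $E_i \times \{t\}$ does not depend on $t$, and (R2) gives the claim.
\end{proof}
\end{lemma}

A vector bundle on $Y$ restricts on $E_i$ to a sum of line bundles, which we call its \emph{summands on $E_i$}. The bundle is \emph{nef} if all of its summands on all of the $E_i$ have nonnegative degree. For line bundles the next lemma is part of \cite[Theorem 12.1]{L69}. The usual induction on cycles works in any rank.

\begin{lemma}\label{nef}
A nef vector bundle $\cG$ on $Y$ satisfies $H^1(\cG) = 0$ and is globally generated.
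\begin{proof}
Let $Z$ be a nonzero effective cycle, and put $d_i = (Z + K) \cdot E_i$. For a component $E_i$ of $Z$, the kernel of $\cO_Z \to \cO_{Z - E_i}$ is a line bundle of degree $-2 - d_i$ on $E_i$. By (R1) some component has $d_i \leq -1$. Induction on $Z$ gives $H^1(\cG|_Z) = 0$ for all $Z$, so $H^1(\cG) = 0$ by the theorem on formal functions.

Now fix a closed point $p \in E$, and let $\cJ_Z \subset \cO_Z$ be the image of its ideal sheaf $\mathcal{I}_p$. The kernel of the surjection $\cJ_Z \to \cJ_{Z - E_i}$ again has degree $-2 - d_i$, unless $p$ lies on $Z$ but not on $Z - E_i$. In that case the degree is $-3 - d_i$. At most one component of $Z$ is of this second kind, and it has multiplicity one. By (R1), either a component of the first kind has $d_i \leq -1$, or a component of the second kind has $d_i \leq -2$. In both cases the kernel has degree at least $-1$. Hence $H^1(\cG \otimes \cJ_Z) = 0$ for all $Z$ by induction.

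Choose $Z$ with support $E$ such that $\cO_Y(-Z)$ is nef. Then $H^1(\cG(-Z)) = 0$ by the first paragraph, so $H^1(\cG \otimes \mathcal{I}_p) = 0$. Thus $\cG$ is generated at $p$.
\end{proof}
\end{lemma}

\subsection{Reflexive modules and vector bundles}

For a vector bundle $\cE$ on $Y$ we write $\cE^{\dagger} = \cE^{\vee} \otimes \omega$.

\begin{defn}
A vector bundle $\cE$ on $Y$ is \emph{admissible} if $H^1(\cE) = H^1(\cE^{\dagger}) = 0$. A \emph{model} of an $R$-module $M$ is an admissible bundle $\cE$ with $H^0(\cE) \cong M$.
\end{defn}

Parts (1) and (2) of the next lemma are the basic facts about full sheaves (\cite{AV85, E85}).

\begin{lemma}\label{models}
\leavevmode
\begin{enumerate}
\item Let $\cE$ be a vector bundle with $H^1(\cE) = 0$. Then $H^0(\cE)$ is reflexive if and only if $\cE$ is admissible.
\item Every reflexive module has a globally generated model.
\item The summands on $E_i$ of an admissible bundle have degrees in the interval $[-1, b_i - 1]$.
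\end{enumerate}
\begin{proof}
(1) The module $M = H^0(\cE)$ is torsion free, and Grothendieck duality for $\pi$ gives $\Ext^1_R(M, \omega_R) \cong H^1(\cE^{\dagger})$. By local duality this group vanishes exactly when $M$ has depth two.

(2) Let $M$ be reflexive. Let $\cF$ be the quotient of $\pi^*M$ by its torsion, and let $\cE$ be the vector bundle $\cF^{\vee\vee}$. The inclusions
\[
M \subset H^0(\cF) \subset H^0(\cE) \subset H^0(U, \cE) = M
\]
are equalities. Since $\cF$ is globally generated, $H^1(\cF) = 0$. So the sheaf $\cE/\cF$, which has finite length, has no sections, and $\cE = \cF$. This bundle is admissible by (1).

(3) By (R3), both $\cE|_{E_i}$ and $\cE^{\dagger}|_{E_i}$ have vanishing $H^1$.
\end{proof}
\end{lemma}

\begin{lemma}\label{families}
Let $T$ be a smooth connected affine curve, let $\cE$ be a vector bundle on $Y \times T$, and let $t_0 \in T$.
\begin{enumerate}
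\item If $H^1(\cE_{t_0}) = 0$, then $H^1(\cE_t) = 0$ for almost all $t$, and every section of $\cE_{t_0}$ extends to a section of $\cE$.
\item If $\cE_{t_0}$ is admissible, then $\cE_t$ is admissible for almost all $t$. Over the open set of such $t$, the modules $H^0(\cE_t)$ are the fibers of a family of reflexive modules.
\end{enumerate}
\begin{proof}
The module $H = H^1(Y \times T, \cE)$ is finitely generated over $R \otimes k[T]$ and is killed by a power of $\fm$. So it is finitely generated over $k[T]$. Since $H^2$ vanishes, the fiber of $H$ at $t$ is $H^1(\cE_t)$. If this fiber is zero, then $H$ vanishes near $t$, and the fiber of $H^0(Y \times T, \cE)$ at $t$ is $H^0(\cE_t)$. This proves (1).

For (2), apply (1) to $\cE$ and to $\cE^{\vee} \otimes \omega$. The module $H^0(Y \times T, \cE)$ is finitely generated over $R \otimes k[T]$. It is torsion free over $k[T]$, hence flat. Its fibers over the admissible locus are reflexive by Lemma \ref{models}.
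\end{proof}
\end{lemma}

\begin{eg}\label{cone}
Let $X$ be the cone over the rational normal curve of degree $b$, so that $E$ is a single curve. Write $\cO_Y(a)$ for the line bundle of degree $a$. It is admissible exactly when $-1 \leq a \leq b - 1$. The reflexive modules of rank one are $M_a = H^0(\cO_Y(a))$ for $0 \leq a \leq b - 1$, with $M_0 = R$ and $M_{b-2} = \omega_R$. The module $M_{b-1}$ has the two models $\cO_Y(b-1)$ and $\cO_Y(-1)$, whose degrees differ. Modules with several models are what will join together the families of bundles with different determinants.
\end{eg}

\section{Deformations of admissible bundles}

In this section all bundles have rank $r \geq 2$. We prove three statements: (1) admissible bundles with the same determinant define deformation equivalent modules (Corollary \ref{samedet}); (2) a summand of degree $b_i - 1$ on $E_i$ allows one to change the determinant by $E_i$ while keeping the module (Lemma \ref{elementary}); and (3) under suitable hypotheses, a line subbundle can be made to acquire a zero at a given point (Proposition \ref{point}).

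We use the following case of the usual count of dimensions. If a bundle of rank $m$ on $Y$ is generated by a finite dimensional space of sections, then $m - 1$ general sections in that space are linearly independent at every point of $E$, and hence at every point of $Y$.

\begin{lemma}\label{subbundle}
Let $\cE$ be a vector bundle on $Y$, and let $\cO_{E_j}(a) \subset \cE|_{E_j}$ be a subbundle. Assume that the summands of $\cE$ on $E_j$ have degree at least $a - b_j$. Let $A$ be a line bundle of degree $a$ on $E_j$ and of sufficiently negative degree on the other components of $E$. Then the given inclusion extends to an inclusion of $A$ as a subbundle of $\cE$.
\begin{proof}
The bundle $\cG = \cE \otimes A^{-1}(-E_j)$ is nef. By Lemma \ref{nef} we have $H^1(\cG) = 0$, so the given nowhere vanishing section of $\cE \otimes A^{-1}$ over $E_j$ extends to a section $u$ over $Y$. By the same lemma, $\cG$ is generated by a finite dimensional space $V$ of sections. We view them as sections of $\cE \otimes A^{-1}$ that vanish on $E_j$.

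For a point $y \in E \setminus E_j$, the condition $u(y) + v(y) = 0$ has codimension $r \geq 2$ in $V$. Since $\dim E = 1$, the section $u + v$ has no zero on $E$ for general $v \in V$.
\end{proof}
\end{lemma}

\begin{lemma}\label{line}
Let $\cE_0$ and $\cE_1$ be vector bundles of rank $r$ with the same determinant $C$. They are the fibers at $0$ and $1$ of a vector bundle on $Y \times \mathbb{A}^1$, all of whose fibers have determinant $C$.

If $\cE_0$ and $\cE_1$ satisfy the hypotheses of Lemma \ref{subbundle} for the same $j$ and $a$, then we can arrange that all the fibers contain a line subbundle of degree $a$ on $E_j$.
\begin{proof}
Choose a line bundle $A$ that is a subbundle of both $\cE_0$ and $\cE_1$. For the second assertion we take $A$ from Lemma \ref{subbundle}. For the first, any $A$ such that $\cE_0 \otimes A^{-1}$ and $\cE_1 \otimes A^{-1}$ are nef will do.

Let $N$ be a line bundle so negative that $A \otimes N^{-1}$ and both bundles $(\cE_t/A) \otimes N^{-1}$ are nef. Then $N^{\oplus (r-2)}$ is a subbundle of $\cE_t/A$ for $t = 0, 1$, and $\Ext^1(N, A) = 0$. We obtain exact sequences of vector bundles
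\[
0 \to A \oplus N^{\oplus (r-2)} \to \cE_t \to C \otimes A^{-1} \otimes N^{2-r} \to 0 \qquad (t = 0, 1).
\]
If $\xi_0$ and $\xi_1$ are their classes, the extension on $Y \times \mathbb{A}^1$ with class $(1 - t)\xi_0 + t\xi_1$ is the required bundle.
\end{proof}
\end{lemma}

Together with Lemma \ref{families} this gives the following.

\begin{cor}\label{samedet}
If $\cE_0$ and $\cE_1$ are admissible bundles with the same rank and determinant, then $H^0(\cE_0)$ and $H^0(\cE_1)$ are fibers of a family of reflexive modules over an open subset of $\mathbb{A}^1$.
\end{cor}

\begin{lemma}\label{elementary}
Let $\cE$ be an admissible bundle with determinant $C$ that has a summand of degree $b_i - 1$ on $E_i$. Then $H^0(\cE)$ has a model with determinant $C(E_i)$.
\begin{proof}
The hypothesis gives a surjection $\cE^{\dagger} \to \cO_{E_i}(-1)$. Its kernel $\cF$ is a vector bundle. We put $\cE' = \cF^{\dagger}$. Since $\mathcal{E}xt^1(\cO_{E_i}(-1), \omega) \cong \cO_{E_i}(-1)$, we have exact sequences
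\[
0 \to \cE'^{\dagger} \to \cE^{\dagger} \to \cO_{E_i}(-1) \to 0
\quad \text{and} \quad
0 \to \cE \to \cE' \to \cO_{E_i}(-1) \to 0.
\]
The sheaf $\cO_{E_i}(-1)$ has no cohomology. Hence $\cE'$ is admissible and $H^0(\cE') = H^0(\cE)$. The second sequence shows that $\det \cE' = C(E_i)$.
\end{proof}
\end{lemma}

The next proposition is the source of our specializations. We pass to a subsheaf of colength one and then deform it back to a vector bundle by Serre's construction. Two cohomology groups have to be controlled. One is controlled by a section of $\cE$, and the other by a section of $\cE^{\dagger}$.

\begin{prop}\label{point}
Let $\cE$ be an admissible bundle such that $\cE^{\dagger}$ is globally generated. Let $A \subset \cE$ be a line subbundle and let $p \in E$ be a closed point. Suppose that $\cE$ has a section $e$ with $e(p) \notin A(p)$. Then there are an admissible bundle $\cE'$, with the same rank and determinant as $\cE$, and a map $A \to \cE'$ that vanishes at $p$ and nowhere else.
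\begin{proof}
Put $B = \cE/A$, and let $k_p$ be the skyscraper sheaf at $p$. Choose a surjection $B \to k_p$ that is nonzero on the image of $e$, and let $\cJ$ be its kernel. Near $p$ we have $\cJ \cong \mathcal{I}_p \oplus \cO_Y^{\oplus (r-2)}$. For every line bundle $L$ on $Y$ we have $\Ext^1(k_p, L) = 0$ and $\Ext^2(B, L) = 0$. So there is an exact sequence
\begin{equation}\label{serre}
0 \to \Ext^1(B, L) \to \Ext^1(\cJ, L) \xrightarrow{\ \rho\ } \Ext^2(k_p, L) \cong k \to 0,
\end{equation}
in which $\rho$ records the local extension class at $p$.

Take $L = A$. Let $\xi \in \Ext^1(B, A)$ be the class of $\cE$, and choose $\delta \in \Ext^1(\cJ, A)$ with $\rho(\delta) \neq 0$. For $s \in k$ let
\begin{equation}\label{Es}
0 \to A \to \cE_s \to \cJ \to 0
\end{equation}
be the extension with class $\xi + s\delta$. If $s \neq 0$, the local class at $p$ generates $\mathcal{E}xt^1(\cJ, A)$. Then $\mathcal{E}xt^1(\cE_s, A) = 0$, so the torsion free sheaf $\cE_s$ is a vector bundle. Its determinant is $A \otimes \det B = \det \cE$. The fiber of $\cJ$ has dimension $r$ at $p$ and $r - 1$ elsewhere, so $A \to \cE_s$ vanishes exactly at $p$. It remains to show that $\cE_s$ is admissible for almost all $s$.

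We first consider $H^1(\cE_s)$. The sheaf $\cE_0$ is the kernel of the composite $\cE \to B \to k_p$. The section $e$ has nonzero image in $k_p$, so $H^1(\cE_0) = 0$. By \eqref{Es}, this means that $H^1(\cJ) = 0$ and that the connecting map $H^0(\cJ) \to H^1(A)$ is surjective for $s = 0$. This map is an affine linear function of $s$ and has finite dimensional target. It is therefore surjective for almost all $s$, and for these $s$ we have $H^1(\cE_s) = 0$.

We next consider $H^1(\cE_s^{\dagger}) = \Ext^1(\cE_s, \omega)$. The group $\Ext^1(A, \omega)$ is a quotient of $H^1(\cE^{\dagger})$, so it is zero. Hence $\Ext^1(\cE_s, \omega)$ is the cokernel of the connecting map
\[
\partial_{\xi} + s\,\partial_{\delta}\colon \Hom(A, \omega) \to \Ext^1(\cJ, \omega).
\]
Since $\Ext^1(\cE, \omega) = 0$, the image of $\partial_{\xi}$ is the hyperplane $\Ext^1(B, \omega) = \ker \rho$ of \eqref{serre}. Choose $f_1, \dots, f_m \in \Hom(A, \omega)$ whose images under $\partial_{\xi}$ form a basis of this hyperplane.

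As $\cE^{\dagger}$ is globally generated, there is a map $\cE \to \omega$ whose restriction $f_0\colon A \to \omega$ does not vanish at $p$. We have $\partial_{\xi}(f_0) = 0$, because $f_0$ extends to $\cE$. We also have $\rho(\partial_{\delta}(f_0)) \neq 0$, because $f_0$ is an isomorphism near $p$. So the vectors
\[
\partial_{\delta}(f_0), \quad (\partial_{\xi} + s\,\partial_{\delta})(f_1), \quad \dots, \quad (\partial_{\xi} + s\,\partial_{\delta})(f_m)
\]
form a basis of $\Ext^1(\cJ, \omega)$ for $s = 0$, and hence for almost all $s$. When $s \neq 0$, the first of them is the image of $f_0/s$ under $\partial_{\xi} + s\,\partial_{\delta}$. Thus $H^1(\cE_s^{\dagger}) = 0$ for almost all $s$, and we may take $\cE' = \cE_s$ for a general $s$.
\end{proof}
\end{prop}

\section{Reflexive modules on rational surface singularities}

To apply Proposition \ref{point} repeatedly, we need a supply of suitable sections. Call a bundle of rank $r$ with determinant $C$ \emph{framed} if it fits into an exact sequence
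\begin{equation}\label{framed}
0 \to \cO_Y^{\oplus (r-1)} \to \cE \to C \to 0.
\end{equation}
If $H^1(C) = 0$, then a framed bundle has $H^1(\cE) = 0$, although it need not be admissible. In that case, if one fiber of a vector bundle on $Y \times \mathbb{A}^1$ is framed, then almost all fibers are framed. Indeed, the $r - 1$ sections extend by Lemma \ref{families}(1), and their linear independence along $E \times \{t\}$ is an open condition on $t$ because $E$ is proper.

\begin{prop}\label{key}
Let $r \geq 2$, and let $C$ be the determinant of an admissible bundle of rank $r$. Suppose that $H^1(C) = 0$ and that $C \cdot E_j \geq b_j - 1$ for some $j$. Then there are an index $i$ with $C \cdot E_i \geq b_i - 1$ and an admissible bundle of rank $r$ and determinant $C$ that has a summand of degree $b_i - 1$ on $E_i$.
\begin{proof}
Put $c = C \cdot E_j$. Let $a$ be the largest degree of a summand on $E_j$ of an admissible bundle of rank $r$ and determinant $C$, and let $\cE_0$ be a bundle that attains it. We have $a \geq 1$ because $c \geq 1$, and $a \leq b_j - 1$ by Lemma \ref{models}(3). If $a = b_j - 1$, we take $i = j$. So we may assume that
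\[
1 \leq a \leq b_j - 2 < c.
\]

The bundle $\cO_{E_j}(a) \oplus \cO_{E_j}(c - a) \oplus \cO_{E_j}^{\oplus (r-2)}$ is globally generated, so it is an extension of $\cO_{E_j}(c)$ by $\cO_{E_j}^{\oplus (r-1)}$. The restriction map $H^1(C^{-1}) \to H^1(C^{-1}|_{E_j})$ is surjective by (R3). Lifting the extension class, we obtain a framed bundle $\cE_1$ with determinant $C$ and with this restriction to $E_j$.

Both $\cE_0|_{E_j}$ and $\cE_1|_{E_j}$ have a subbundle of degree $a$, and all their summands have degree at least $-1 \geq a - b_j$. We join $\cE_0$ and $\cE_1$ as in the second assertion of Lemma \ref{line}, and we let $\cE$ be a general fiber. It is admissible because $\cE_0$ is, and it is framed because $\cE_1$ is. It contains a line subbundle $A$ with $A \cdot E_j = a$.

Let $e$ be one of the nowhere vanishing sections in \eqref{framed}. Every section of $A|_{E_j}$ has a zero, since $a \geq 1$. So $e|_{E_j}$ is not a section of $A|_{E_j}$, and there is a point $p \in E_j$ with $e(p) \notin A(p)$.

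Suppose that $\cE^{\dagger}$ is nef. Then it is globally generated by Lemma \ref{nef}. Proposition \ref{point} gives an admissible bundle $\cE'$ of rank $r$ and determinant $C$, and a map $A \to \cE'$ that vanishes only at $p$. Restricting to $E_j$ gives a nonzero map $\cO_{E_j}(a + 1) \to \cE'|_{E_j}$. This contradicts the choice of $a$.

Therefore $\cE^{\dagger}$ has a summand of negative degree on some curve $E_i$. By Lemma \ref{models}(3), the corresponding summand of $\cE$ has degree exactly $b_i - 1$. This degree is positive, so the summand is not contained in the trivial subbundle in \eqref{framed}. It thus has a nonzero map to $C|_{E_i}$, which gives $C \cdot E_i \geq b_i - 1$.
\end{proof}
\end{prop}

\begin{theorem}\label{main}
Let $R$ be a rational surface singularity over an algebraically closed field. Two reflexive $R$-modules are deformation equivalent if and only if they have the same rank and determinant. In that case they are joined by a chain of families over open subsets of $\mathbb{A}^1$.
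\begin{proof}
One implication is Lemma \ref{detconstant}. For the other, it suffices to connect a reflexive module $M$ of rank $r \geq 1$ to $R^{\oplus (r-1)} \oplus \det M$. There is nothing to prove if $r = 1$, so let $r \geq 2$. Every family used below comes from Corollary \ref{samedet}, so its base is open in $\mathbb{A}^1$.

Let $\mathcal{C}$ be the set of line bundles $C$ on $Y$ such that $H^1(C) = 0$ and such that $C$ is the determinant of a model of some module joined to $M$ by a chain of such families. This set is not empty: the determinant of a globally generated model of $M$ is globally generated, so it belongs to $\mathcal{C}$. By Corollary \ref{samedet}, for \emph{every} admissible bundle $\cE$ of rank $r$ with $\det \cE \in \mathcal{C}$, the module $H^0(\cE)$ is joined to $M$.

Let $C \in \mathcal{C}$, and suppose that $C \cdot E_j \geq b_j - 1$ for some $j$. Take the index $i$ and the bundle $\cE$ given by Proposition \ref{key}. By Lemma \ref{elementary}, the module $H^0(\cE)$ has a model with determinant $C(E_i)$. The quotient $C(E_i)/C$ is a line bundle on $E_i$ of degree $C \cdot E_i - b_i \geq -1$, so $H^1(C(E_i)) = 0$. Hence $C(E_i) \in \mathcal{C}$.

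This step can be repeated only finitely many times. To see this, identify each line bundle with the rational cycle on $E$ that has the same degrees, and put $q(C) = -(C - K/2)^2$. Then
\[
q(C(E_i)) - q(C) = -2\,(C \cdot E_i - b_i + 1) \leq 0.
\]
The intersection form is negative definite, so only finitely many line bundles have $q$ below a given bound. No line bundle occurs twice in the process, since a nonzero effective cycle is not numerically trivial.

We therefore reach $C \in \mathcal{C}$ with $C \cdot E_i \leq b_i - 2$ for all $i$. Then $C^{-1} \otimes \omega$ is nef, so $C$ is admissible by Lemma \ref{nef}. The trivial bundle is admissible for the same reason. Thus $\cO_Y^{\oplus (r-1)} \oplus C$ is an admissible bundle with determinant in $\mathcal{C}$, and $M$ is joined to $R^{\oplus (r-1)} \oplus H^0(C)$. Finally, $H^0(C) \cong \det M$ by Lemma \ref{detconstant}.
\end{proof}
\end{theorem}

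\begin{rmk}
The rank stays fixed throughout the proof. In particular, deformation equivalence satisfies cancellation: if $M$, $M'$ and $N$ are reflexive and $M \oplus N \sim M' \oplus N$, then $M \sim M'$.
\end{rmk}

\section{Geometric consequences of connectedness}

Let $k = \mathbb{C}$, and let $X$ be the germ of $\mathbb{C}^2/G$ at the origin, where $G \subset \mathrm{GL}_2(\mathbb{C})$ is a nontrivial finite group without reflections. This singularity is rational, and $\Cl(X) \cong \Hom(G, \mathbb{C}^*)$. The graph $\mathbf{G}^{\mathrm{def}}(X, r)$ of \cite{GI11} has one vertex for each isomorphism class of reflexive modules of rank $r$. It has an arrow from $M$ to $N$ when $M$ deforms to $N$, that is, when $N$ occurs arbitrarily close to the central point in the versal deformation of $M$.

\begin{theorem}\label{graph}
For every $r \geq 1$, the determinant induces a bijection from the set of connected components of $\mathbf{G}^{\mathrm{def}}(X, r)$ to $\Cl(X)$. In particular, the graph has $|G/[G, G]|$ components.
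\begin{proof}
An arrow can be realized over a germ of a smooth curve, so it preserves the determinant by the argument of Lemma \ref{detconstant}. Every $L \in \Cl(X)$ is the determinant of $R^{\oplus (r-1)} \oplus L$.

It remains to show that modules with the same rank and determinant lie in the same component. By Theorem \ref{main}, it is enough to show this for the fibers of one of the families $\cM$ of Corollary \ref{samedet}. There are finitely many indecomposable reflexive modules, and each non-free one, say $N$, is the end of an almost split sequence $0 \to N' \to N'' \to N \to 0$ (\cite{A86}). The multiplicity of $N$ in $\cM_t$ is the dimension of the cokernel of $\Hom(\cM_t, N'') \to \Hom(\cM_t, N)$. This equals the dimension of the kernel of
\[
\Ext^1_R(\cM_t, N') \to \Ext^1_R(\cM_t, N'').
\]
The sheaf $\cM$ is locally free on $U \times T$, so the corresponding relative Ext modules in positive degrees are finite over $k[T]$. By generic freeness and base change, the dimension of the kernel is constant for almost all $t$. So almost all fibers of $\cM$ are isomorphic to a single module, and every fiber deforms to that module.
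\end{proof}
\end{theorem}

We return to an arbitrary algebraically closed field. Let $S$ be an irreducible normal quasi-projective surface with rational singularities, and let $S^{\circ}$ be its smooth locus. For $s \geq 1$, let $\Hilb^d_{\leq s}(S) \subset \Hilb^d(S)$ be the locus of subschemes all of whose local rings have socle of dimension at most $s$. Equivalently, the dualizing module of the subscheme is locally generated by $s$ elements, so this locus is open. For $s = 1$ it is the Gorenstein locus.

\begin{theorem}\label{hilbert}
Let $Z \in \Hilb^d_{\leq s}(S)$. There is a finite reduced subscheme $W \subset S^{\circ} \setminus Z$, say of length $w$, such that $Z \sqcup W$ lies in the same connected component of $\Hilb^{d+w}_{\leq s}(S)$ as the reduced subschemes of $S^{\circ}$.
\end{theorem}

The proof turns families of reflexive modules into families of finite subschemes. For syzygy modules on rational double points this is done in \cite[Section 2]{Z17}. We use Bourbaki sequences (compare \cite{HK}), formed with the canonical module because $S$ need not be Gorenstein.

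Fix $s$. Write $Z \approx Z'$ if $Z \sqcup W$ and $Z' \sqcup W'$ lie in one connected component of some $\Hilb^m_{\leq s}(S)$, for suitable finite reduced subschemes $W$ and $W'$ of $S^{\circ}$. If $\Sigma$ is a connected set of subschemes, then the set of pairs $(Z, y)$ with $Z \in \Sigma$ and $y \in S^{\circ} \setminus Z$ is connected. So further reduced points can always be added, and $\approx$ is an equivalence relation. The Hilbert schemes of points of $S^{\circ}$ are irreducible (\cite{F68}), so the part of a subscheme lying in $S^{\circ}$ does not affect its class.

Let $x \in S$ be a singular point and let $R$ be the henselization of $\cO_{S, x}$. Let $M$ be a reflexive module of rank $s + 1$ whose determinant is $s[\omega_R] \in \Cl(R)$. Call a map $\sigma\colon \omega_R^{\oplus s} \to M$ \emph{regular} if it is the inclusion of a subbundle over $U$. The cokernel of a regular map has positive depth and is trivial on $U$. So it is isomorphic to a unique ideal $I$ of finite colength, and $I$ defines a subscheme $Z_{\sigma} \subset S$ which is supported at $x$ or empty. The dualizing module of $Z_{\sigma}$ is $\Ext^1_R(I, \omega_R)$. It is a quotient of $\Hom(\omega_R^{\oplus s}, \omega_R) = R^{\oplus s}$, so the socle of $Z_{\sigma}$ has dimension at most $s$.

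\begin{lemma}\label{bourbaki}
Let $\cM$ be a family over $T$ of reflexive modules of rank $s + 1$ and determinant $s[\omega_R]$. Let $\sigma\colon \omega_R^{\oplus s} \otimes_k k[T] \to \cM$ be a map such that $\sigma_{t_0}$ is regular. Then for almost all $t$, the map $\sigma_t$ is regular and $Z_{\sigma_t} \approx Z_{\sigma_{t_0}}$.
\begin{proof}
Let $V \subset U \times T$ be the locus where $\cM$ is locally free. Extend $\det(\cM|_V) \otimes \omega^{-s}$ to a line bundle on $Y \times T$. After twisting by a cycle on $E$, we may assume that the extension has degree zero on every $E_i \times \{t\}$. Its fibers are then trivial by (R2), and by Lemma \ref{families}(1) it is trivial in a neighborhood of $Y \times \{t_0\}$.

Wedge product with $\sigma$ therefore defines a map $\coker \sigma \to \cO$ on the part of $V$ lying in a neighborhood of $(\fm, t_0)$ in $X \times T$. The complement of $V$ meets $X \times \{t_0\}$ only in the closed point, so it has codimension at least two there. By normality, the map extends to a whole neighborhood of $(\fm, t_0)$. Let $\mathcal{Z}$ be the subscheme defined by its image.

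On the fiber over $t_0$, this map is the inclusion of the ideal of $Z_{\sigma_{t_0}}$. It is in particular injective on that fiber, so $\mathcal{Z}$ is flat over $T$ at $(\fm, t_0)$ by the local criterion for flatness. The ideal of $\mathcal{Z}$ is finitely generated. So $\mathcal{Z}$ comes from a subscheme, which we denote by the same letter, of an open subset of $S' \times T$, where $(S', x')$ is an \'etale neighborhood of $x$. We may assume that $x'$ is the only singular point of $S'$ and that $\mathcal{Z}$ is flat and quasi-finite over $T$. Then for almost all $t$ the map $\sigma_t$ is regular, and $Z_{\sigma_t}$ is the part of $\mathcal{Z}_t$ supported at $x'$.

If $Z_{\sigma_{t_0}}$ is empty, the same is true for almost all $t$ and we are done. Otherwise, after replacing $T$ by a connected \'etale neighborhood of $t_0$, there is an open subscheme $\mathcal{Z}' \subset \mathcal{Z}$ which is finite over $T$ and has fiber $Z_{\sigma_{t_0}}$ at $t_0$. Shrinking $T$, we may assume the following:
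\begin{itemize}
\item the map $\mathcal{Z}' \to S \times T$ is a closed immersion;
\item the fibers of $\mathcal{Z}'$ have socles of dimension at most $s$;
\item $\mathcal{Z}'$ contains all points of $\mathcal{Z}$ on $\{x'\} \times T$.
\end{itemize}
Then $\mathcal{Z}'_t$ is the disjoint union of $Z_{\sigma_t}$ and a subscheme of $S^{\circ}$. This proves the lemma.
\end{proof}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{hilbert}]
We have to show that $Z \approx \emptyset$. We may treat the points of the support one at a time, removing the others from $S$. So we assume that $Z$ is supported at a singular point $x$, and we let $I \subset R$ be its ideal. A choice of $s$ generators of $\Ext^1_R(I, \omega_R)$ gives an extension
\[
0 \to \omega_R^{\oplus s} \xrightarrow{\ \sigma\ } M \to I \to 0
\]
with $\Ext^1_R(M, \omega_R) = 0$. Thus $M$ is reflexive of rank $s + 1$ and determinant $s[\omega_R]$, the map $\sigma$ is regular, and $Z = Z_{\sigma}$.

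Let $\sigma'$ and $\sigma''$ be two regular maps to the same module. Applying Lemma \ref{bourbaki} to $(1 - t)\sigma' + t\sigma''$ at $t = 0$ and at $t = 1$ shows that $Z_{\sigma'} \approx Z_{\sigma''}$. So the class of $Z_{\sigma}$ depends only on $M$.

This class is also constant in a family $\cM$. Indeed, fix $t_0, t_1 \in T$. A finite dimensional space of maps $\omega_R \otimes_k k[T] \to \cM$ generates the bundles $\mathcal{H}om(\omega_R, \cM_t)|_U$ for $t = t_0, t_1$. These bundles have rank $s + 1$, so $s$ general maps in this space are linearly dependent only in codimension two, that is, nowhere on $U$. They define a map that is regular at both $t_0$ and $t_1$, and Lemma \ref{bourbaki} applies at both points.

By Theorem \ref{main} we have $M \sim \omega_R^{\oplus s} \oplus R$. The inclusion of the first summand of the latter module is regular and defines the empty subscheme. Hence $Z \approx \emptyset$.
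\end{proof}

\section{Examples on non-Gorenstein singularities}

It is natural to ask when a single family suffices in Theorem \ref{main}. On a rational double point it does. This follows from Ishii's results (\cite{I00, GI11}; see also \cite[Section 3]{Z17} for trivial determinant), and we recover it below. On every other rational singularity there is an obstruction, which comes from rigid modules.

\begin{lemma}\label{rigid}
Let $\cM$ be a family of reflexive modules over $T$. If $N = \cM_{t_0}$ satisfies $\Ext^1_R(N, N) = 0$, then $\cM_t \cong N$ for almost all $t$.
\begin{proof}
Write $N_T = N \otimes_k k[T]$. The fiber at $t_0$ of $\Ext^1(N_T, \cM)$ embeds in $\Ext^1_R(N, N)$. By Nakayama's lemma, $\Ext^1(N_T, \cM)$ vanishes near $(\fm, t_0)$. So the identity of $N$ lifts to a map $N_T \to \cM$ near that point. By flatness, the lift is an isomorphism on a neighborhood of $(\fm, t_0)$. Such a neighborhood contains $X \times \{t\}$ for almost all $t$.
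\end{proof}
\end{lemma}

\begin{prop}\label{gorenstein}
The rational singularity $R$ is a rational double point if and only if, for every $r \geq 1$ and every reflexive module $M$ of rank $r$, the modules $M$ and $R^{\oplus (r-1)} \oplus \det M$ are fibers of a single family.
\begin{proof}
Suppose that all $b_i$ are equal to $2$. An admissible bundle whose determinant has positive degree on $E_i$ then has a summand of degree $1 = b_i - 1$ on $E_i$. So in the proof of Theorem \ref{main} we can apply Lemma \ref{elementary} directly at each step, without changing the module. Only the last step uses a family.

Suppose instead that $R$ is not a rational double point, so that $\omega_R$ is not free. Let $r \geq 2$ be the order of $[\omega_R]$ in $\Cl(R)$. The modules $\omega_R^{\oplus r}$ and $R^{\oplus r}$ have trivial determinant and are not isomorphic. Both are rigid, since $\Ext^1_R(\omega_R, \omega_R) = 0$. By Lemma \ref{rigid}, they cannot be fibers of one family.
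\end{proof}
\end{prop}

\begin{eg}
Take $b = 4$ in Example \ref{cone}, so that $\omega_R = M_2$ has order two. The module $M_2^{\oplus 2}$ is rigid and has the model $\cE = \cO_Y(2)^{\oplus 2}$, for which $\cE^{\dagger}$ is trivial. Let $A$ be the first summand. Proposition \ref{point} produces an admissible bundle with the same determinant whose summands on $E$ have degrees $3$ and $1$. One such bundle is $\cO_Y(3) \oplus \cO_Y(1)$, which is a model of $M_3 \oplus M_1$.

Lemma \ref{elementary} replaces this model by $\cO_Y(-1) \oplus \cO_Y(1)$, which has the same determinant as $\cO_Y^{\oplus 2}$. By Corollary \ref{samedet} and Lemma \ref{rigid}, we obtain the chain
\[
M_2^{\oplus 2} \longleftarrow M_1 \oplus M_3 \longrightarrow R^{\oplus 2},
\]
in which each arrow points from a special fiber to the general fiber of a family.
\end{eg}

\begin{rmk}
Rationality is used throughout, beginning with the existence of models in Lemma \ref{models}. We do not know whether reflexive modules with the same rank and determinant are deformation equivalent on every normal surface singularity.
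\end{rmk}

\end{document}
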